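\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\Mn}{\mathrm{M}^{\natural}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{\Large Submodular Maximization over Budgeted Matroid Bases\\ and under Discrete Convex Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many selection problems combine a budget with a requirement that the solution be complete: it must be a spanning tree, say, or contain enough members of every group. An expensive solution then cannot be repaired by discarding elements.

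We give a polynomial time $(1-e^{-1}-\eps)$-approximation for maximizing a monotone submodular function over the bases of a matroid whose cost is within a given budget. The budget is never exceeded, and the ratio is optimal up to $\eps$. The same ratio holds for fair submodular maximization over a knapsack constraint with any number of colors, which settles an open question of Li, Xu, Yang and Zhang. Both results follow from a reduction of the discrete problem to its multilinear relaxation, which loses only $\eps$ in the ratio for a budget on any non-decreasing $\Mn$-convex cost together with a fixed number of knapsack constraints. For non-monotone objectives the reduction gives the ratio $0.401-\eps$. The main tool is a version of pipage rounding in which the variance of the cost is governed by the excess over the cheapest base, rather than by the total cost. Given an oracle for the multilinear extension, the reduction is deterministic.
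\end{abstract}

\section{Introduction}

Let $U$ be a set of $n$ elements. A function $f:2^U\to\mathbb{R}$ is \emph{submodular} if
\[
f(S+e)-f(S)\ \ge\ f(T+e)-f(T)\qquad\text{whenever } S\subseteq T\subseteq U-e .
\]
It is \emph{monotone} if these differences are non-negative, and \emph{supermodular} if $-f$ is submodular. Coverage, entropy and facility location objectives are standard examples of monotone submodular functions.

Such objectives are usually maximized under packing constraints, for which every subset of a solution is a solution. Two natural problems are not of this kind. In the \emph{budgeted base} problem we are given a matroid on $U$, element costs and a budget, and we seek a base that is within the budget and maximizes $f$. For graphic matroids this is the constrained spanning tree problem with a submodular profit. In the \emph{fair knapsack} problem, $U$ is partitioned into color classes $U_q$, and we seek a set $S$ that is within the budget, satisfies $\ell_q\le |S\cap U_q|\le u_q$ for all $q$, and maximizes $f$.

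Both problems place a budget on a discrete convex function. A function $g:2^U\to\mathbb{R}\cup\{\infty\}$, not identically $\infty$, is \emph{$\Mn$-convex} \cite{Mur03} if for all $X,Y$ of finite cost and all $i\in X\setminus Y$,
\begin{equation}\label{eq:exchange}
g(X)+g(Y)\ \ge\ \min\Big\{\,g(X-i)+g(Y+i),\ \min_{j\in Y\setminus X}\big[g(X-i+j)+g(Y+i-j)\big]\Big\}.
\end{equation}
A linear cost on the bases of a matroid, extended by $\infty$ to all other sets, satisfies (\ref{eq:exchange}). So does a linear cost on the independent sets of a matroid, or on the sets that meet the color bounds. A nonlinear example is the minimum cost of a matching that covers a set $S$ on one side of a bipartite graph. This includes the minimum total completion time of a set $S$ of jobs on unrelated machines \cite{Horn73}.

We study the following problem of maximization under a \emph{convex budget} ($\CB$). We are given a non-negative submodular function $f$ and a non-decreasing $\Mn$-convex function $g$ with $g(\emptyset)=0$, both by value oracles. We are also given non-negative linear costs $c_1,\dots,c_d$, where $d\ge0$ is fixed, and budgets $L,L_1,\dots,L_d\ge 0$. The goal is to maximize $f(S)$ subject to
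\[
g(S)\le L\qquad\text{and}\qquad c_r(S)\le L_r\quad(1\le r\le d).
\]
For monotone $f$, the budgeted base and fair knapsack problems reduce to $\CB$ with $d=0$. One takes $g(S)$ to be the cost of the cheapest completion of $S$, minus that of the empty set.

Linear budgets on their own are well understood. For monotone $f$, Sviridenko \cite{Svi04} obtained the ratio $1-e^{-1}$ under one knapsack constraint, and Kulik, Shachnai and Tamir \cite{KST} obtained $1-e^{-1}-\eps$ under any fixed number. Chekuri, Vondr\'ak and Zenklusen \cite{CVZ10} added the requirement that the solution be independent in a matroid, and treated non-monotone objectives in \cite{CVZ14}. Already for a cardinality constraint, $1-e^{-1}$ cannot be improved with polynomially many value queries \cite{NW78}, nor for coverage functions unless $\mathrm{P}=\mathrm{NP}$ \cite{Fei98}.

Less is known when the solution must be complete. For a linear objective, the constrained spanning tree problem has approximation schemes, due to Ravi and Goemans \cite{RG96} and to Hassin and Levin \cite{HL04}. Li, Xu, Yang and Zhang \cite{LXYZ25} studied fair knapsack with a monotone submodular objective. They gave a constant ratio for a constant number of colors, and the ratio $1-e^{-1}-\eps$ when either the budget or the color bounds need hold only in expectation. They left open whether the general problem has any non-trivial approximation that relaxes neither constraint.

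The algorithms of \cite{KST,CVZ10} use the \emph{multilinear extension} $F(y)=\E[f(R)]$, where $y\in[0,1]^U$ and $R$ contains each element $e$ independently with probability $y_e$. They maximize $F$ over a polytope and round, and their analysis bounds the deviation of the cost by a small fraction of the total cost. For bases this is too weak. The cheapest base may use almost the entire budget, so the relevant scale is the slack that it leaves, which can be arbitrarily smaller than the budget.

\subsection{Our Results}

We show that an $\alpha$-approximation for maximizing $F$ over down-closed polytopes yields an $(\alpha-\eps)$-approximation for $\CB$ (Theorem~\ref{thm:main}). This gives the ratio $1-e^{-1}-\eps$ for monotone objectives and $0.401-\eps$ for general ones. It follows that a monotone submodular function can be maximized within $1-e^{-1}-\eps$ under a budget on \emph{any} $\Mn$-convex cost (Theorem~\ref{thm:general}). In particular, we determine the approximability of the budgeted base and fair knapsack problems up to $\eps$, and answer the question of \cite{LXYZ25}. Our algorithms always return feasible solutions. In Section~\ref{sec:det} we derandomize them, given an oracle for $F$.

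We use the enumeration of profitable elements from \cite{KST}, and its scheme of bounding the overload by a second moment and then repairing the solution. Pipage rounding is due to Ageev and Sviridenko \cite{AS04}, and its matroid and randomized forms are from \cite{CCPV11,CVZ10}. We add two ingredients. The first is a rule for choosing the pair of elements in each pipage step, which bounds the variance of the cost in terms of the excess over the cheapest base (Theorem~\ref{thm:round}). The second is a smoothing of the cost. Under a convex cost, whether an element is expensive depends on the rest of the solution, so expensive elements cannot be removed in advance. Smoothing postpones their removal until after the rounding.

\subsection{Recent Developments}

A recent preprint \cite{FPT26} gives a deterministic $(1-e^{-1}-\eps)$-approximation for maximizing a monotone submodular function over the sets of size exactly $k$ in a matchoid, under one knapsack constraint that is not violated. This covers budgeted bases, but the running time is exponential in the rank $k$, whereas ours is polynomial. Chekuri, Rohwedder, Singer, Vondr\'ak and Zenklusen \cite{CRSVZ26} consider color bounds combined with a matroid constraint instead of a budget, and obtain an $\Omega(1/\log n)$-approximation in quasi-polynomial time.

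\section{Maximization under a Convex Budget}

\subsection{Preliminaries}

\paragraph{Notation:}
Budgets and finite costs are integers, and a bound on their absolute values is part of the input. We write $\OPT$ for the optimal value, $\one_S$ for the incidence vector of $S$, and $y(S)=\sum_{e\in S}y_e$. Fix a rational $\eps\in(0,1)$, and let
\[
\delta=\frac{\eps^2}{d+2},\qquad h=\Big\lceil\frac{d+2}{\delta\eps}\Big\rceil .
\]
The standard facts that we need about $\Mn$-convex functions are stated in Appendix~\ref{app}.

A polytope $P\subseteq[0,1]^U$ is \emph{down-closed} if $0\le y\le x\in P$ implies $y\in P$. It is \emph{solvable} if linear functions can be maximized over it in polynomial time. A \emph{continuous $\alpha$-approximation} is a polynomial time algorithm that receives $f$ and a solvable down-closed polytope $P$ containing all unit vectors, and returns $x\in P$ with
\[
\E[F(x)]\ \ge\ \alpha\cdot\max\{f(S):\one_S\in P\}.
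\]
Such algorithms exist with $\alpha=1-e^{-1}-\eps$ for monotone non-negative submodular functions \cite{CCPV11,FNS11}, and with $\alpha=0.401-\eps$ for all non-negative submodular functions \cite{BF24}.

\paragraph{Overview:}
Section~\ref{sec:prob} proves the rounding theorem, which concerns a linear cost on the bases of a matroid. Section~\ref{sec:light} applies it to instances in which every element has a small marginal value. There we smooth the cost, solve the relaxation, and pass to a matroid on which the smoothed cost is linear. We then round in this matroid and repair the outcome. Section~\ref{sec:alg} reduces a general instance to this case by enumeration.

\subsection{A Probabilistic Theorem}\label{sec:prob}

The base polytope of a matroid $K$ on a ground set $C$ is
\[
B(K)=\{y\in\mathbb{R}^C:\ y(S)\le \rk_K(S)\text{ for all }S\subseteq C,\ \ y(C)=\rk_K(C)\}.
\]
Given weights $w$, the \emph{excess} of a point $y\in B(K)$ is
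\[
X(K,y)=w\cdot y-\min\{w(B): B\text{ is a base of }K\}\ \ge 0.
\]

\begin{theorem}\label{thm:round}
Let $N$ be a matroid on $E$, given by a rank oracle, and let $x\in B(N)$ and $w\in\mathbb{Q}^E$ be rational. Suppose that $|w_i-w_j|\le\sigma$ whenever $x_i$ and $x_j$ are both fractional. Then one can sample in polynomial time a base $B$ of $N$ such that
\begin{enumerate}
\item $\E[\phi(B)]\ge\Phi(x)$ for every submodular function $\phi$ on $E$, where $\Phi$ is its multilinear extension;
\item $\E[w(B)]=w\cdot x$ and $\mathrm{Var}[w(B)]\le 2\sigma\, X(N,x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We maintain a point $y$, initially $x$, and a partition of $E$ into \emph{pieces}. Each piece $C$ carries a matroid $K$ with $y|_C\in B(K)$. Initially there is a single piece, carrying $N$.

A set $S\subseteq C$ is \emph{tight} if $y(S)=\rk_K(S)$. If $S$ is tight, then $y|_S\in B(K|S)$ and $y|_{C\setminus S}\in B(K/S)$, so we may \emph{split} the piece into $S$ and $C\setminus S$, carrying these two minors. The union of a base of $K|S$ and a base of $K/S$ is a base of $K$. Hence splitting does not increase the total excess, and any choice of one base in each piece forms a base of $N$.

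Call a piece \emph{reduced} if no non-empty proper subset of it is tight. On a piece of size one, $y$ is integral. On a reduced piece of size at least two, every coordinate is fractional: we have $y_e<\rk_K(\{e\})\le1$, and $y(C-e)<\rk_K(C-e)\le y(C)$ gives $y_e>0$.

\medskip\noindent
{\bf Sorted Pipage Rounding}\\
Split until all pieces are reduced. While there is a piece $C$ of size $m\ge2$, with matroid $K$:
\begin{enumerate}
\item Order $C$ as $e_1,\dots,e_m$ by non-decreasing weight. For $1\le l<m$ let
\[
C_l=\{e_1,\dots,e_l\},\qquad \Delta_l=w_{e_{l+1}}-w_{e_l},\qquad s_l=\rk_K(C_l)-y(C_l).
\]
\item Choose $l$ minimizing $\Delta_l^2s_l$, and let $v=\one_{\{e_l\}}-\one_{\{e_{l+1}\}}$. Let $a$ and $b$ be the largest numbers for which $y+av$ and $y-bv$, restricted to $C$, lie in $B(K)$.
\item Replace $y$ by $y+av$ with probability $b/(a+b)$, and by $y-bv$ otherwise.
\item Split until all pieces are reduced.
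\end{enumerate}
Return $B=\{e:y_e=1\}$.
\medskip

Since $C$ is reduced, $a,b>0$. At either endpoint some non-empty proper subset of $C$ is tight, so $C$ is replaced by pieces of size at most $m-1$. There are thus fewer than $|E|$ iterations, and the output is a base. Tight sets and the numbers $a,b$ are found by submodular minimization, and a common denominator of $x$ remains a common denominator of $y$. So the procedure runs in polynomial time.

Each move has mean zero, which gives $\E[w(B)]=w\cdot x$. If $\phi$ is submodular, the second derivative of $\Phi$ in direction $v$ is $-2\,\partial^2\Phi/\partial y_{e_l}\partial y_{e_{l+1}}\ge0$. Thus $\Phi(y)$ does not decrease in expectation, which proves the first assertion. It remains to bound the variance.

\begin{claim}\label{cl:step}
Let $X=X(K,y|_C)$ at the start of an iteration. The expected squared change of $w\cdot y$ in this iteration is at most $\sigma X/(m-1)^2$.
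\end{claim}

\begin{proof}
For every $z\in B(K)$, summation by parts gives
\[
w\cdot z=w_{e_m}\rk_K(C)-\sum_{l<m}\Delta_l\,z(C_l).
\]
The greedy base has minimum weight and contains exactly $\rk_K(C_l)$ elements of each $C_l$. Therefore $X=\sum_{l<m}\Delta_ls_l$.

An element on which $x$ is integral forms a piece of size one after the initial splitting. So $x$ is fractional on all of $C$, and $\sum_{l<m}\Delta_l\le\sigma$. By the Cauchy--Schwarz inequality,
\[
\sum_{l<m}\Delta_l\sqrt{s_l}\ \le\ \Big(\sum_{l<m}\Delta_l\Big)^{1/2}\Big(\sum_{l<m}\Delta_ls_l\Big)^{1/2}\ \le\ \sqrt{\sigma X}.
\]
Hence the chosen index satisfies $\Delta_l^2s_l\le\sigma X/(m-1)^2$.

The set $C_l$ contains $e_l$ but not $e_{l+1}$, so $a\le s_l$. Also $b\le y_{e_l}\le1$. The expected squared change is
\[
\Delta_l^2\Big(\frac{b}{a+b}\,a^2+\frac{a}{a+b}\,b^2\Big)=\Delta_l^2\,ab\ \le\ \Delta_l^2s_l. \qedhere
\]
\end{proof}

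Let $\theta(m)=\sum_{j=1}^{m-1}j^{-2}$. This function is increasing, with $\theta(1)=0$ and $\theta(m)<2$. Define
\[
\Psi=\sum_{\text{pieces }(C,K)}\theta(|C|)\,X(K,y|_C).
\]

\begin{claim}\label{cl:super}
The quantity $(w\cdot y-w\cdot x)^2+\sigma\Psi$ does not increase in expectation in any iteration.
\end{claim}

\begin{proof}
The move has mean zero, so by Claim~\ref{cl:step} the first term grows in expectation by at most $\sigma X/(m-1)^2$. The excess $X(K,\cdot)$ is affine, so its expectation after the move is still $X$. The pieces that replace $C$ have size at most $m-1$, and splitting does not increase the total excess. Their expected contribution to $\Psi$ is therefore at most
\[
\theta(m-1)X=\theta(m)X-X/(m-1)^2 .
\]
The other pieces do not change.
\end{proof}

After the initial splitting, the quantity in Claim~\ref{cl:super} is at most $2\sigma X(N,x)$. At the end it equals $(w(B)-w\cdot x)^2$. The variance bound follows.
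\end{proof}

\subsection{Rounding Instances with Light Elements}\label{sec:light}

In this section costs may be rational, and all budgets equal $1$. For $\eta\ge0$, an instance is \emph{$\eta$-light} if $c_r(e)\le\delta$ and $f(S+e)-f(S)\le\eta$ for all $r$, $e$ and $S$. We assume nothing about the marginal costs of $g$, which may be infinite. We work instead with the \emph{smoothed cost}
\[
G(S)=\min_{A\subseteq S}\big[g(A)+\delta\,|S\setminus A|\big].
\]
By Lemma~\ref{lem:facts}, $G$ is $\Mn$-convex, and its value and a minimizing set $A$ can be computed in polynomial time. The definition and the monotonicity of $g$ give
\begin{equation}\label{eq:smooth}
G(\emptyset)=0,\qquad G\le g,\qquad 0\le G(S+e)-G(S)\le\delta .
\end{equation}
The convex closure of $G$ at $x\in[0,1]^U$ is given by the dual pair of linear programs
\begin{align}
\bar G(x)&=\min\Big\{\sum_Sp_SG(S):\ \sum_Sp_S\one_S=x,\ \sum_Sp_S=1,\ p\ge0\Big\}\label{eq:primal}\\
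&=\max\big\{w\cdot x+u:\ w(S)+u\le G(S)\text{ for all }S\subseteq U\big\}.\label{eq:dual}
\end{align}
Our relaxation is
\[
P=\{x\in[0,1]^U:\ \bar G(x)\le1,\ \ c_r\cdot x\le1\text{ for }1\le r\le d\}.
\]

\begin{lemma}\label{lem:poly}
The polytope $P$ is down-closed and solvable. It contains all unit vectors and the incidence vectors of all feasible sets.
\end{lemma}

\begin{proof}
Let $0\le y\le x$. Deleting elements at random turns a distribution with marginals $x$ into one with marginals $y$, and does not increase $G$. So $\bar G(y)\le\bar G(x)$, and $P$ is down-closed. The containments follow from (\ref{eq:smooth}) and $c_r(e)\le\delta$.

Separating the constraints of (\ref{eq:dual}) amounts to minimizing the $\Mn$-convex function $G(S)-w(S)$. Hence the ellipsoid method \cite{GLS88} finds in polynomial time an optimal vertex $(w,u)$ of (\ref{eq:dual}) and an optimal solution $p$ of (\ref{eq:primal}) with polynomial support. If $\bar G(x)>1$, then the inequality $w\cdot y+u\le1$ holds on $P$ and fails at $x$. So we can separate over $P$, and therefore optimize over it.
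\end{proof}

For $x\in P$ and $D\subseteq U$, we measure the deviation of the costs by
\[
Q(D)=\big(G(D)-\bar G(x)\big)^2+\sum_{r=1}^d\big(c_r(D)-c_r\cdot x\big)^2 .
\]

\begin{lemma}\label{lem:sample}
Given a light instance and $x\in P$, one can sample in polynomial time a set $D\subseteq U$ with $\E[f(D)]\ge F(x)$ and $\E[Q(D)]\le\eps^2$.
\end{lemma}

\begin{proof}
Compute optimal solutions $p$ and $(w,u)$ of (\ref{eq:primal}) and (\ref{eq:dual}). Let
\[
\cG=\{S:\ G(S)=w(S)+u\}.
\]
By complementary slackness, $\cG$ contains the support of $p$. In particular it is non-empty, so it is the family of minimizers of $G-w$. Let $Z$ be a set of $|U|$ new elements. By Lemma~\ref{lem:facts}, the sets
\[
S\cup Y\qquad(S\in\cG,\ \ Y\subseteq Z,\ \ |S|+|Y|=|U|)
\]
are the bases of a matroid $N$. We know one base of $N$ and can test whether a set is a base. This gives a rank oracle: to find the rank of $A$, perform single exchanges that increase $|B\cap A|$ for as long as possible.

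Extend $w$ and $x$ to $Z$ by $w_z=0$ and $x_z=1-x(U)/|U|$. Drawing $S$ from $p$ and then $Y$ uniformly gives a random base with marginals $x$, so $x\in B(N)$. Every base $B$ satisfies $w(B)+u=G(B\cap U)\ge0$. Therefore
\[
X(N,x)\le w\cdot x+u=\bar G(x)\le1 .
\]
Next let $e\in U$ have fractional $x_e$. The support of $p$ contains a set $S$ with $e\in S$ and a set $S'$ with $e\notin S'$. Both lie in $\cG$, so dual feasibility and (\ref{eq:smooth}) give
\[
0\le G(S)-G(S-e)\le w_e\le G(S'+e)-G(S')\le\delta .
\]
Thus Theorem~\ref{thm:round} applies with $\sigma=\delta$. Let $B$ be the resulting base and let $D=B\cap U$.

The function $f(\cdot\cap U)$ is submodular, so $\E[f(D)]\ge F(x)$. Since $G(D)-\bar G(x)=w(B)-w\cdot x$, the first term of $Q(D)$ has expectation at most $2\delta$. For each $r$, the function $S\mapsto(c_r(S\cap U)-c_r\cdot x)^2$ is supermodular, because $c_r\ge0$. Applying the first assertion of Theorem~\ref{thm:round} to its negation gives
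\[
\E\big[(c_r(D)-c_r\cdot x)^2\big]\le\sum_{e\in U}c_r(e)^2x_e(1-x_e)\le\delta\,c_r\cdot x\le\delta .
\]
Altogether, $\E[Q(D)]\le(d+2)\delta=\eps^2$.
\end{proof}

We now repair $D$. Let $\kappa=(d+1+1/\delta)\,\eta$.

\begin{lemma}\label{lem:fix}
Consider an $\eta$-light instance whose optimal value is at most $V$, and let $x\in P$. Given any $D\subseteq U$, one can find in polynomial time a feasible set $A\subseteq D$ with
\[
f(A)\ \ge\ f(D)-\sqrt{Q(D)}\,(V+\kappa)-\kappa .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\max\{1,G(D),c_1(D),\dots,c_d(D)\}$. Since $x\in P$, we have $\lambda-1\le\sqrt{Q(D)}$.

Fix an order on $D$. For $e\in D$, let $a_e$ and $b_e$ be the increments of $G$ and of $f$, respectively, when $e$ is added to the set of its predecessors. Then $a_e\ge0$ and $b_e\le\eta$. Since $G$ is supermodular, Lemma~\ref{lem:prefix} gives, for all $S\subseteq D$,
\[
G(S)\le a(S),\qquad f(S)\ge f(\emptyset)+b(S),
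\]
with equality for $S=D$. Consider the linear program
\[
\max\{b\cdot z:\ z\in[0,1]^D,\ \ a\cdot z\le1,\ \ c_r\cdot z\le1\text{ for }1\le r\le d\}.
\]
The vector with all entries $1/\lambda$ is feasible, and an optimal vertex has at most $d+1$ fractional entries. Let $S$ be the set of entries equal to $1$ in such a vertex. Then $G(S)\le1$ and $c_r(S)\le1$ for all $r$. Using $f(\emptyset)\ge0$,
\[
f(S)\ \ge\ f(\emptyset)+\frac{f(D)-f(\emptyset)}{\lambda}-(d+1)\eta\ \ge\ \frac{f(D)}{\lambda}-(d+1)\eta .
\]
Let $A\subseteq S$ attain the minimum that defines $G(S)$. Then $g(A)+\delta|S\setminus A|\le1$. So $A$ is feasible and $|S\setminus A|\le1/\delta$, which gives $f(A)\ge f(D)/\lambda-\kappa$.

Since $A$ is feasible, this also shows that $f(D)/\lambda\le V+\kappa$. Consequently,
\[
f(A)\ \ge\ f(D)-(\lambda-1)\frac{f(D)}{\lambda}-\kappa\ \ge\ f(D)-\sqrt{Q(D)}\,(V+\kappa)-\kappa. \qedhere
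\]
\end{proof}

\noindent
{\bf Randomized Rounding for Light Instances}\\
{\bf Input:} An $\eta$-light instance and a point $x\in P$.
\begin{enumerate}
\item Sample a set $D$ by Lemma~\ref{lem:sample}.
\item Return the feasible set $A\subseteq D$ given by Lemma~\ref{lem:fix}.
\end{enumerate}

The algorithm does not need to know $V$. Since $\E[\sqrt{Q(D)}]\le\sqrt{\E[Q(D)]}\le\eps$, the two lemmas give the following.

\begin{lemma}\label{lem:light}
On an $\eta$-light instance with optimal value at most $V$, the algorithm returns a feasible set of expected value at least $F(x)-\eps(V+\kappa)-\kappa$.
\end{lemma}

\subsection{A Randomized Approximation Algorithm}\label{sec:alg}

Consider a general instance of $\CB$, and a feasible set $T$ of size $h$. Let $\eta=f(T)/h$. The \emph{residual instance} of $T$ has all budgets equal to $1$, and
\[
f'(S)=f(S\cup T),\qquad g'(S)=\frac{g(S\cup T)-g(T)}{L-g(T)+1/2},\qquad c'_r(e)=\frac{c_r(e)}{L_r-c_r(T)+1/2}.
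\]
Its universe is
\[
U'=\{e\in U\setminus T:\ f(T+e)-f(T)\le\eta,\ \ c'_r(e)\le\delta\text{ for all }r\}.
\]
The function $f'$ is non-negative and submodular, and it is monotone if $f$ is. The function $g'$ is non-decreasing and $\Mn$-convex, with $g'(\emptyset)=0$. By submodularity, the residual instance is $\eta$-light. Since the original costs and budgets are integers, a set $S\subseteq U'$ is feasible for it exactly when $S\cup T$ is feasible for the original instance. In particular, its optimal value is at most $\OPT$.

\medskip\noindent
{\bf Randomized Algorithm for $\CB$}\\
{\bf Input:} An instance of $\CB$ and a continuous $\alpha$-approximation $\cA$.
\begin{enumerate}
\item Record every feasible set of size at most $h$.
\item For each feasible set $T$ of size $h$ whose residual universe is non-empty:
\begin{enumerate}
\item Run $\cA$ on $f'$ and the polytope $P$ of the residual instance, obtaining $x$.
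\item Round $x$ to a set $A$ as in Section~\ref{sec:light}, and record $A\cup T$.
\end{enumerate}
\item Return a recorded set of largest value.
\end{enumerate}

\begin{lemma}\label{lem:alg}
The algorithm returns a feasible set of expected value at least $(\alpha-3\eps)\OPT$.
\end{lemma}

\begin{proof}
All recorded sets are feasible. Let $O$ be an optimal solution. If $|O|\le h$, then $O$ is recorded. Otherwise, build $T\subseteq O$ in $h$ steps, each time adding an element of $O$ with the largest marginal value. The set $T$ is feasible, so $\eta\le\OPT/h$.

Let $e\in O\setminus T$. By submodularity and the greedy choice, $f(T+e)-f(T)$ is at most the gain in each of the $h$ steps. Hence
\[
f(T+e)-f(T)\le\frac{f(T)-f(\emptyset)}{h}\le\eta .
\]
So $e$ is missing from $U'$ only if $c'_r(e)>\delta$ for some $r$. As $c'_r(O\setminus T)\le1$ for each $r$, at most $d/\delta$ elements of $O\setminus T$ are missing, and removing them from $O$ loses at most $\eta$ each. Thus $O\cap U'$ is feasible for the residual instance, and
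\[
f'(O\cap U')\ge\OPT-d\eta/\delta .
\]
Since $d+1\le1/\delta$, the choice of $h$ gives
\begin{equation}\label{eq:loss}
\frac{d\eta}{\delta}+\kappa=\Big(\frac{d+1}{\delta}+d+1\Big)\eta\ \le\ \frac{d+2}{\delta}\cdot\frac{\OPT}{h}\ \le\ \eps\,\OPT .
\end{equation}
If $U'$ is empty, then $T$ itself has value at least $(1-\eps)\OPT$. Otherwise, by Lemma~\ref{lem:poly} and by Lemma~\ref{lem:light} with $V=\OPT$, the set recorded for $T$ has expected value at least
\[
\alpha\Big(\OPT-\frac{d\eta}{\delta}\Big)-\eps(\OPT+\kappa)-\kappa\ \ge\ (\alpha-3\eps)\OPT. \qedhere
\]
\end{proof}

The algorithm examines $n^{O((d+2)^2/\eps^3)}$ sets and spends polynomial time on each. Rescaling $\eps$, we obtain our main theorem.

\begin{theorem}\label{thm:main}
Fix $d\ge0$ and $\eps>0$. A continuous $\alpha$-approximation for non-negative submodular functions yields a randomized polynomial time $(\alpha-\eps)$-approximation for $\CB$. The same implication holds within the class of monotone functions.
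\end{theorem}

The continuous algorithms of \cite{CCPV11,FNS11,BF24} now give explicit ratios.

\begin{theorem}\label{thm:ratios}
For any fixed $d\ge0$ and $\eps>0$, $\CB$ has a randomized polynomial time $(0.401-\eps)$-approximation, and a $(1-e^{-1}-\eps)$-approximation when $f$ is monotone.
\end{theorem}

For monotone objectives we can drop the assumption that the cost is non-decreasing.

\begin{theorem}\label{thm:general}
Let $f$ be non-negative, monotone and submodular. Let $g$ be any $\Mn$-convex function, given by a value oracle together with one set of finite cost. For any fixed $\eps>0$, there is a randomized polynomial time algorithm that either reports correctly that no set has $g(S)\le L$, or returns a set $S$ with $g(S)\le L$ and
\[
\E[f(S)]\ \ge\ (1-e^{-1}-\eps)\max\{f(O):g(O)\le L\}.
\]
In particular, this guarantee holds for the budgeted base problem in every matroid, and for fair knapsack with any number of colors.
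\end{theorem}

\begin{proof}
Let $\hat g(S)=\min\{g(A):A\supseteq S\}$. This function is non-decreasing, and by Lemma~\ref{lem:facts} it is $\Mn$-convex and can be evaluated in polynomial time. The problem is infeasible exactly when $\hat g(\emptyset)>L$.

Otherwise, apply Theorem~\ref{thm:ratios} with $d=0$, cost $\hat g-\hat g(\emptyset)$ and budget $L-\hat g(\emptyset)$. Every set with $g(O)\le L$ is feasible for this instance. Given the output $S_0$, return a set $S\supseteq S_0$ with $g(S)=\hat g(S_0)\le L$. By monotonicity, $f(S)\ge f(S_0)$.

For the two applications, let $g$ be the linear cost on the admissible sets and $\infty$ elsewhere. An admissible set, if there is one, is easy to find. For matroid bases, (\ref{eq:exchange}) is the symmetric exchange property. For color bounds, let $i\in X\setminus Y$ have color $q$. If $|X\cap U_q|>|Y\cap U_q|$, then $X-i$ and $Y+i$ are admissible. Otherwise there is some $j\in(Y\setminus X)\cap U_q$, and $X-i+j$ and $Y+i-j$ are admissible. In both cases the total cost is unchanged.
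\end{proof}

Both applications contain maximization under a cardinality constraint, so the constant $1-e^{-1}$ is best possible \cite{NW78,Fei98}.

\section{A Deterministic Approximation Algorithm}\label{sec:det}

Suppose that we have an oracle for $F$. Fixing coordinates to $0$ or $1$ then gives an oracle for each residual instance. Apart from $\cA$, the only randomness above is the choice between two endpoints in Sorted Pipage Rounding. We remove it by the method of conditional expectations, which Harvey and Olver \cite{HO14} applied to pipage rounding with concave estimators. Our estimator includes the potential $\Psi$.

\begin{lemma}\label{lem:det}
Given a light instance, an oracle for $F$, a point $x\in P$ and a rational $\Lambda\ge0$, one can find deterministically in polynomial time a set $D$ with
\[
f(D)-\Lambda Q(D)\ \ge\ F(x)-\Lambda\eps^2 .
\]
\end{lemma}

\begin{proof}
Run Sorted Pipage Rounding on the matroid $N$ from the proof of Lemma~\ref{lem:sample}, and consider
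\[
\Pi=(w\cdot y-w\cdot x)^2+\delta\Psi+\sum_{r=1}^d\Big[(c_r\cdot y-c_r\cdot x)^2+\sum_{e\in U}c_r(e)^2y_e(1-y_e)\Big],
\]
where $c_r$ is zero on $Z$. This quantity can be computed in polynomial time. The $r$-th bracket is the multilinear extension of the supermodular function $(c_r(S)-c_r\cdot x)^2$, so it is concave in the direction of each move. Together with Claim~\ref{cl:super}, this shows that $\Pi$ does not increase in expectation in any iteration. Also, $F(y|_U)$ does not decrease in expectation.

Hence, in each iteration, one of the two outcomes does not decrease $F(y|_U)-\Lambda\Pi$, and we choose that outcome. Initially $\Pi\le(d+2)\delta=\eps^2$. At the end, $\Pi=Q(D)$ and $F(y|_U)=f(D)$.
\end{proof}

Let $m_0$ be the largest value of a feasible set of size at most one. Subsets of feasible sets are feasible, so submodularity and non-negativity give $m_0\le\OPT\le nm_0$. Thus one of the numbers $W=2^jm_0$, $0\le j\le\lceil\log_2n\rceil$, satisfies $\OPT\le W\le2\,\OPT$.

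\medskip\noindent
{\bf Deterministic Rounding for Light Instances}\\
{\bf Input:} A residual instance, a point $x\in P$, and the number $m_0$.
\begin{enumerate}
\item For each of the above values of $W$, find $D$ by Lemma~\ref{lem:det} with $\Lambda=W/\eps$, and repair it by Lemma~\ref{lem:fix}.
\item Return the best of the repaired sets.
\end{enumerate}

\begin{theorem}\label{thm:det}
Given an oracle for $F$ and a deterministic continuous $\alpha$-approximation, $\CB$ has a deterministic polynomial time $(\alpha-\eps)$-approximation, for any fixed $d\ge0$ and $\eps>0$.
\end{theorem}

\begin{proof}
Use the deterministic rounding in the algorithm of Section~\ref{sec:alg}. Consider the set $T$ from the proof of Lemma~\ref{lem:alg}, and a value $W\in[\OPT,2\,\OPT]$. By (\ref{eq:loss}), $\OPT+\kappa\le2W$. Hence
\[
\sqrt{Q(D)}\,(\OPT+\kappa)\ \le\ 2W\sqrt{Q(D)}\ \le\ \eps W+\Lambda Q(D).
\]
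Let $F'$ be the multilinear extension of $f'$. By Lemmas~\ref{lem:fix} and~\ref{lem:det},
\[
f'(A)\ \ge\ f'(D)-\Lambda Q(D)-\eps W-\kappa\ \ge\ F'(x)-2\eps W-\kappa .
\]
Since $F'(x)\ge\alpha(\OPT-d\eta/\delta)$, inequality (\ref{eq:loss}) gives $f'(A)\ge(\alpha-5\eps)\OPT$. It remains to rescale $\eps$.
\end{proof}

The continuous greedy algorithm \cite{CCPV11,FNS11} uses randomness only to estimate $F$ and its gradient, and the reduction in Theorem~\ref{thm:general} is deterministic. For an explicitly given weighted coverage function, $F$ can be evaluated exactly. This gives the following.

\begin{theorem}
For any fixed $\eps>0$, the budgeted base and fair knapsack problems with a weighted coverage objective have deterministic polynomial time $(1-e^{-1}-\eps)$-approximations.
\end{theorem}

\section{Discussion}

We have shown that a budget on an $\Mn$-convex cost can be enforced exactly, at a loss of only $\eps$ against the guarantee for the multilinear relaxation. Three natural extensions are impossible.

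First, Theorem~\ref{thm:general} cannot allow a second exact budget unless $\mathrm{P}=\mathrm{NP}$. Given numbers $a_1,\dots,a_k$, require a base to contain, for each $i$, one of two elements with cost vectors $(a_i,0)$ and $(0,a_i)$. With both budgets equal to $\frac12\sum_ia_i$, deciding feasibility is the Partition problem. Second, Theorem~\ref{thm:general} needs a monotone objective, since non-monotone maximization over matroid bases has no constant approximation in the value oracle model, even without a budget \cite{Von13}. Third, $\Mn$-convexity cannot be weakened to supermodularity. If $g(S)$ counts the edges of a graph inside $S$, $L=0$ and $f(S)=|S|$, we obtain maximum independent set.

The exponent of our running time depends on $1/\eps$. We do not know whether the budgeted base problem has a $(1-e^{-1}-\eps)$-approximation that runs in time polynomial in both the input size and $1/\eps$.

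\begin{thebibliography}{99}
\small

\bibitem{AS04} A.~Ageev and M.~Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.}, 8(3), 2004.

\bibitem{BF24} N.~Buchbinder and M.~Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. In \emph{STOC}, 2024.

\bibitem{CCPV11} G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem{CRSVZ26} C.~Chekuri, L.~Rohwedder, N.~Singer, J.~Vondr\'ak and R.~Zenklusen. Submodular maximization over bipartite perfect matchings and matroid intersection bases. arXiv:2609.21696.

\bibitem{CVZ10} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010. See also arXiv:0909.4348.

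\bibitem{CVZ14} C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.}, 43(6), 2014.

\bibitem{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.

\bibitem{FNS11} M.~Feldman, J.~Naor and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, 2011.

\bibitem{FPT26} A $(1-1/e-\eps)$ FPT approximation for submodular maximization over matroid intersections, and applications. arXiv:2612.42921, Theorem~7.1.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HO14} N.~Harvey and N.~Olver. Pipage rounding, pessimistic estimators and matrix concentration. In \emph{SODA}, 2014.

\bibitem{HL04} R.~Hassin and A.~Levin. An efficient polynomial time approximation scheme for the constrained minimum spanning tree problem using matroid intersection. \emph{SIAM J. Comput.}, 33(2), 2004.

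\bibitem{Horn73} W.~A. Horn. Minimizing average flow time with parallel machines. \emph{Oper. Res.}, 21(3), 1973.

\bibitem{KST} A.~Kulik, H.~Shachnai and T.~Tamir. Approximations for monotone and non-monotone submodular maximization with knapsack constraints. arXiv:1101.2940.

\bibitem{LXYZ25} L.~Li, C.~Xu, L.~Yang and R.~Zhang. Fair submodular maximization over a knapsack constraint. In \emph{IJCAI}, 2025.

\bibitem{Mur03} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{MS18} K.~Murota and A.~Shioura. Simpler exchange axioms for M-concave functions on generalized polymatroids. \emph{Japan J. Indust. Appl. Math.}, 35, 2018.

\bibitem{NW78} G.~Nemhauser and L.~Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Math. Oper. Res.}, 3(3), 1978.

\bibitem{RG96} R.~Ravi and M.~Goemans. The constrained minimum spanning tree problem. In \emph{SWAT}, 1996.

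\bibitem{Svi04} M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.}, 32(1), 2004.

\bibitem{Von13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM J. Comput.}, 42(1), 2013.

\end{thebibliography}

\appendix
\section{Basic Properties of Submodular and $\Mn$-Convex Functions}\label{app}

\begin{lemma}\label{lem:prefix}
Let $\phi$ be submodular, let $D=\{e_1,\dots,e_m\}$, and let
\[
b_j=\phi(\{e_1,\dots,e_j\})-\phi(\{e_1,\dots,e_{j-1}\}).
\]
Then $\phi(S)\ge\phi(\emptyset)+\sum_{j:\,e_j\in S}b_j$ for every $S\subseteq D$, with equality for $S=D$.
\end{lemma}

\begin{proof}
Add the elements of $S$ in order. The element $e_j$ is added to a subset of $\{e_1,\dots,e_{j-1}\}$, so its increment is at least $b_j$. For $S=D$ the sum telescopes.
\end{proof}

The next lemma collects known results. For the first three parts see \cite[Chapters 6 and 10]{Mur03}, and for the fourth see also \cite{MS18}.

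\begin{lemma}\label{lem:facts}
Let $g$ be an $\Mn$-convex function on $2^U$.
\begin{enumerate}
\item The function $g$ is supermodular. It remains $\Mn$-convex after scaling by a positive number, adding a linear function or a constant, or fixing some elements to be in or out of the set, provided that some finite value remains.
\item The functions $S\mapsto\min_{A\subseteq S}[g(A)+\delta|S\setminus A|]$ and $S\mapsto\min_{A\supseteq S}g(A)$ are $\Mn$-convex.
\item Given a value oracle and a set of finite cost, a minimizer of $g$ can be found in polynomial time.
\item Let $\cG$ be the family of minimizers of $g$, and let $Z$ be a set of $|U|$ new elements. Then the sets $S\cup Y$ with $S\in\cG$, $Y\subseteq Z$ and $|S|+|Y|=|U|$ are the bases of a matroid.
\end{enumerate}
\end{lemma}

Part 2 is a case of closure under infimal convolution and under restriction to a box. The first function is the convolution of $g$ with a linear function on $\{0,1\}^U$, the second is its convolution with the zero function on $\{-1,0\}^U$, and both are then restricted to $\{0,1\}^U$.

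Both functions can be evaluated by parts 1 and 3. For the first, which we use only when $g(\emptyset)=0$, minimize $g(A)-\delta|A|$ over $A\subseteq S$. For the second, minimize $g(A)-M|A\cap S|$, where $M$ exceeds the difference between any two finite values of $g$. If the minimizer contains $S$, it attains the desired minimum; otherwise that minimum is $\infty$.

\end{document}
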